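\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand\hra{\hookrightarrow}
\def\di{\partial}
\def\bs{\setminus}
\def\e{\epsilon}

\numberwithin{equation}{section}

\begin{document}
\title[Interpolation in the minimal dimension]
{Interpolation by proper holomorphic \\ embeddings in the minimal dimension}
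\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a Stein space $X$ embeds properly holomorphically into $\C^m$, where
$m\ge \dim X+2$, then every bijection from a discrete sequence in $X$ onto
a discrete sequence in $\C^m$ extends to a proper holomorphic embedding
$X\hra\C^m$. This solves a problem of Forstneri\v c, Ivarsson, Kutzschebauch
and Prezelj in every codimension greater than one. For proper immersions of
Stein manifolds the analogous result holds in every positive codimension.
\end{abstract}
\maketitle

\section{Introduction}
By the theorems of Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch},
the space $\C^m$ with $m\ge\left[\frac{3n}{2}\right]+1$ contains a closed
copy of each Stein manifold of dimension $n>1$. Following work of Prezelj
\cite{Pr}, it was shown by Forstneri\v c, Ivarsson, Kutzschebauch and Prezelj
\cite{FIKP} that in this range one may also prescribe the embedding on a
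discrete sequence. Forster's examples \cite{Fs} show that no smaller
dimension serves all $n$-dimensional Stein manifolds at once. An individual
manifold, however, often embeds in a much smaller space, and Problem 1.4 in
\cite{FIKP} asks whether interpolation is possible in every dimension in
which an embedding exists.

We give an affirmative answer whenever the codimension is at least two.
Throughout the paper complex spaces are reduced, and a discrete sequence is
a sequence of distinct points without accumulation points.

\begin{theorem}
\label{Main}
Let $X$ be a Stein space of dimension $n\ge 1$ which admits a proper
holomorphic embedding into $\C^m$, where $m\ge n+2$. Then for any discrete
sequences $\{a_j\}_{j\in\N}\subset X$ and $\{b_j\}_{j\in\N}\subset\C^m$
there is a proper holomorphic embedding $f\colon X\hra\C^m$ with
\begin{equation}
\label{interpol}
	f(a_j)=b_j \qquad (j\in\N).
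\end{equation}
\end{theorem}

Since $\left[\frac{3n}{2}\right]+1\ge n+2$ for $n>1$, theorem \ref{Main} and
the embedding theorems of \cite{EG}, \cite{Sch} together contain the
interpolation theorems for Stein manifolds and Stein spaces in
\cite[Theorems 1.1 and 3.1]{FIKP}. For a general $X\subset\C^m$ with
$m\le\left[\frac{3n}{2}\right]$, the earlier results required a larger
target: Kutzschebauch \cite{Kut} obtained interpolation in $\C^{m+2}$, and
\cite[Corollary 1.5]{FIKP} gives it in $\C^{m+1}$. The problem has a negative
answer for $X=\C^m$, because not every discrete sequence can be mapped onto
every other one by an automorphism \cite{RR}. Thus only the case $m=n+1$
remains; we do not settle it.

A discrete sequence in $\C^m$ $(m>1)$ is called {\em tame} \cite{RR} when
some automorphism of $\C^m$ carries its $j$-th term to $(j,0,\ldots,0)$ for
all $j$. We obtain theorem \ref{Main} by composing the maps furnished by the
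next two theorems. The first is known, and the second is the main step of the
paper.

\begin{theorem}
\label{FIKP}
{\rm (\cite[Theorem 1.3]{FIKP}.)}
Let $m>1$, let $Y\subsetneq\C^m$ be a closed complex subvariety, and let
$\{c_j\}\subset Y$ be a sequence which is tame in $\C^m$. If $\{b_j\}$ is any
discrete sequence in $\C^m$, then some domain $\Omega\supset Y$ admits a
biholomorphic map onto $\C^m$ which takes $c_j$ to $b_j$ for all $j$.
\end{theorem}

\begin{theorem}
\label{Tame}
Let $m\ge3$, let $X\subset\C^m$ be a closed complex subvariety with
$\dim X\le m-2$, and let $\{a_j\}\subset X$ be a discrete sequence. Then the
inclusion of $X$ can be approximated, uniformly on compacts in $X$, by proper
holomorphic embeddings $f\colon X\hra\C^m$ for which $\{f(a_j)\}$ is tame.
\end{theorem}

The embedding in theorem \ref{Tame} cannot in general be the restriction of a
biholomorphic map from a domain containing $X$ onto $\C^m$; see
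\cite[Example 2.4]{FIKP}. We construct it as a limit of automorphisms which
are only required to converge on $X$. In \S 2 we show that, after a generic
automorphism, $X$ avoids the walls of arbitrarily large star-shaped blocks
fibred over $\C^{m-2}$. In \S 3 we contract the part of $X$ inside a block to
separate it from the sheets lying outside.

The plan of fixing an almost proper projection and then adjusting the
remaining components goes back to Bishop \cite{Bis} and is used in \cite{EG},
\cite{Sch} and \cite{Pr}. There the dimension hypothesis removes the
topological obstructions to keeping the sheets apart. Here the given
embedding and the shape of the blocks take its place. The use of high powers
in \S 2 is modelled on Bishop's construction of special analytic polyhedra.

For immersions the method covers all positive codimensions (\S 4). The
interpolation theorem for proper immersions with
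$m\ge\left[\frac{3n+1}{2}\right]$ is due to Prezelj \cite{Pr}; another proof
is in \cite{FIKP}.

\begin{theorem}
\label{Immersions}
Let $X$ be a Stein manifold of dimension $n\ge1$ and let
$f_0\colon X\to\C^m$ be a proper holomorphic immersion, where $m>n$. For any
discrete sequences $\{a_j\}\subset X$ and $\{b_j\}\subset\C^m$ there is a
proper holomorphic immersion $f\colon X\to\C^m$ satisfying
{\rm (\ref{interpol})}. If $f_0$ is injective on a compact set $K\subset X$,
then $f$ can be chosen injective on $K$.
\end{theorem}

Let $e(X)$ be the least $m$ such that $X$ embeds properly into $\C^m$, and let
$e^*(X)$ be the least $m$ such that every interpolation problem
(\ref{interpol}) is solved by a proper embedding into $\C^m$. Theorem
\ref{Main} has the following immediate consequence.

\begin{corollary}
Let $X$ be a Stein space of dimension $n\ge 1$ with $e(X)<\infty$.
If $e(X)\ge n+2$ then $e^*(X)=e(X)$. Otherwise $e^*(X)\le n+2$.
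\end{corollary}

\begin{problem}
\label{Hyper}
Does theorem \ref{Main} hold for $m=n+1$?
\end{problem}

For $n=1$ the answer is affirmative for the disc (Globevnik \cite{Glob}) and
for several classes of open Riemann surfaces, among them the finitely
connected planar domains (Kutzschebauch, L\o w and Wold \cite{KLW}). For a
general smooth hypersurface, theorem \ref{Immersions} gives an interpolating
proper immersion which is an embedding on any compact set chosen in advance.

\section{Star-shaped blocks}
We use the maximum norm $\|\cdot\|$ on $\C^N$. The closed polydisc
$\{\|z\|\le R\}$ is denoted by $P^N_R$, and its interior by $D^N_R$.

\begin{definition}
\label{block}
Let $q\in\{1,2\}$, $p=m-q\ge1$ and $R\ge1$. A {\em $q$-block of radius $R$}
in $\C^m$ is a compact set $T$ with
$P^m_R\subset T\subset P^p_R\times\C^q$ which has the following property for
all $t\in[0,1]$.
\begin{itemize}
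\item[(a)] For $q=1$: if $(x,v)\in T$ then $(x,tv)\in T$.
\item[(b)] For $q=2$: if $(x,u,v)\in T$ then $(x,u,tv)\in T$, and also
$(x,tu,v')\in T$ whenever $|v'|\le1$.
\end{itemize}
The {\em wall} $\di T$ is the boundary of $T$ relative to
$P^p_R\times\C^q$. We say that $T$ is {\em adapted} to a closed set
$X\subset\C^m$ if $X\cap\di T=\emptyset$.
\end{definition}

If $T$ is adapted to $X$, then $X\cap T$ is a compact, relatively open subset
of $X\cap(P^p_R\times\C^q)$. The following lemma produces adapted blocks.

\begin{lemma}
\label{wall}
Let $N\ge1$, $R\ge1$ and $S=400NR$. Let $Y$ be a nowhere dense closed analytic
subset of $D^{N+1}_S$. For every $\e>0$ there are an automorphism $\psi$ of
$\C^{N+1}$ and a $1$-block $T\subset\C^{N+1}$ of radius $R$ such that
\begin{itemize}
\item[(i)] $\|\psi-\Id\|<\e$ and $\|\psi^{-1}-\Id\|<\e$ on $P^{N+1}_R$,
\item[(ii)] $\psi(T)\subset D^{N+1}_S$, and
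\item[(iii)] $\psi(\di T)\cap Y=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $h\in\cO(D^{N+1}_S)$, $h\not\equiv0$, which vanishes on $Y$, and set
$r=2NR$.

{\em Step 1: A good direction.}
We recall why the zero set of $h$ contains no complex line segment of a
generic direction. The pairs $(z,e)\in D^{N+1}_S\times\C^{N+1}$ such that
$h(z+te)=0$ for all small $t\in\C$ form an analytic set, hence a countable
union of complex manifolds. Suppose that the projection $(z,e)\mapsto e$ has
rank $N+1$ at a point of one of them. Then it has a local holomorphic section
$e\mapsto(z(e),e)$. For small $t\ne0$ the map $e\mapsto z(e)+te$ has nonzero
Jacobian $\det(z'(e)+tI)$ at the given point and takes values in $\{h=0\}$,
which is impossible. By Sard's theorem the image of the projection therefore
has measure zero.

Choose a linear automorphism $L$, as close to the identity as we wish, which
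maps the $N$-th basis vector outside this image and satisfies
$L(P^{N+1}_{300NR})\subset D^{N+1}_S$. Writing $w'=(w_0,\ldots,w_{N-1})$, put
\[
	H(w',w_N)=h\bigl(L(w_1,\ldots,w_N,w_0)\bigr).
\]
As $e^5r<300NR$, for each $w'\in P^N_{2r}$ the function
$\xi\mapsto H(w',re^\xi)$ is holomorphic near the disc $\{|\xi|\le5\}$ and has
only finitely many zeros there. The broken lines
\[
	\Gamma_\alpha=\{\alpha-|y|+iy : -\alpha\le y\le\alpha\}
	\qquad (4\le\alpha\le5)
\]
are pairwise disjoint and lie in this disc, so one of them misses the zeros.
The same line misses the zeros for all nearby $w'$. By the Lebesgue covering
lemma there are a number $\eta>0$ and a function
$\alpha\colon P^N_{2r}\to[4,5]$ such that
\begin{equation}
\label{tent}
	H(w',re^\xi)\ne0 \quad\text{if } w',\zeta\in P^N_{2r},\
	\|w'-\zeta\|<\eta,\ \xi\in\Gamma_{\alpha(\zeta)}.
\end{equation}

{\em Step 2: The automorphism.}
For a large integer $k$ and $(c,w)\in\C^N\times\C$ define
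\[
	w_0=w,\qquad w_j=c_j+(w_{j-1}/r)^k \quad (j=1,\ldots,N),
\]
and set $\psi_k(c,w)=(w_1,\ldots,w_N,w_0)$. This is a polynomial automorphism,
whose inverse is given by $c_j=w_j-(w_{j-1}/r)^k$. Since $r\ge2R$, both
$\psi_k$ and $\psi_k^{-1}$ tend to the identity uniformly on
$P^{N+1}_{3R/2}$. Hence $\psi=L\circ\psi_k$ satisfies (i) if $L$ is close
enough to the identity and $k$ is large.

For $c\in P^N_R$ and $\re\xi\ge0$ we define $\lambda_j=\lambda_j(c,\xi)$ by
descending induction:
\begin{equation}
\label{lambda}
	\lambda_N=\xi,\qquad
	\lambda_{j-1}=\frac1k\left(\lambda_j+\log r+
	\operatorname{Log}\Bigl(1-\frac{c_j}{re^{\lambda_j}}\Bigr)\right).
\end{equation}
If $\re\lambda_j\ge0$ then $|c_j/re^{\lambda_j}|\le 1/(2N)\le1/2$. The
principal logarithm in (\ref{lambda}) is then defined and has modulus at most
$\log2\le\log r$, so $\re\lambda_{j-1}\ge0$ and the induction continues. By
construction, $w=re^{\lambda_0}$ gives $w_j=re^{\lambda_j}$ for all $j$. We
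write $w'(c,\xi)$ for the corresponding point $w'$. From (\ref{lambda}) we get
\begin{gather}
\label{period}
	\lambda_j(c,\xi+2\pi ik^N)=\lambda_j(c,\xi)+2\pi ik^j, \\
\label{derivative}
	\frac{\di\lambda_0}{\di\xi}=k^{-N}\prod_{j=1}^N
	\Bigl(1-\frac{c_j}{w_j}\Bigr)^{-1},\qquad
	\Bigl|\arg\frac{\di\lambda_0}{\di\xi}\Bigr|
	\le N\arcsin\frac1{2N}\le\frac\pi6 .
\end{gather}

Assume now that $\nu\in\Z$, $\re\xi\ge0$ and $|\xi-2\pi i\nu|\le5$. If $k$ is
large, descending induction in (\ref{lambda}) shows that for $0\le j<N$
\[
	0\le\re\lambda_j(c,\xi)\le\frac{6+\log r}{k},\qquad
	|\lambda_j(c,\xi)-\lambda_j(0,2\pi i\nu)|\le\frac6k .
\]
Put $\zeta_\nu=w'(0,2\pi i\nu)$. The bounds do not depend on $c$, $\xi$ or
$\nu$, and $\eta$ does not depend on $k$. We may therefore fix $k$ so large
that, for all such $c$, $\xi$ and $\nu$,
\begin{equation}
\label{slow}
	w'(c,\xi)\in P^N_{2r},\qquad \zeta_\nu\in P^N_{2r},\qquad
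	\|w'(c,\xi)-\zeta_\nu\|<\eta .
\end{equation}

{\em Step 3: The block.}
For real $y$ let
\[
	\rho(y)=\max_{\nu\in\Z}\bigl(\alpha(\zeta_\nu)-|y-2\pi\nu|\bigr),
	\qquad \xi(y)=\rho(y)+iy .
\]
The function $\rho$ is piecewise linear with slopes $\pm1$, it satisfies
$0<4-\pi\le\rho\le5$, and it has period $2\pi k^N$ by (\ref{period}). Each
point $\xi(y)$ lies on $2\pi i\nu+\Gamma_{\alpha(\zeta_\nu)}$ for some $\nu$.
Hence (\ref{tent}) and (\ref{slow}) show that the curves
\[
	\gamma_c(y)=r\exp\lambda_0(c,\xi(y)) \qquad (c\in P^N_R)
\]
satisfy
\begin{equation}
\label{miss}
	\psi_k(c,\gamma_c(y))\in P^{N+1}_{300NR},\qquad
	h\bigl(\psi(c,\gamma_c(y))\bigr)\ne0 .
\end{equation}

Off the corners, $\xi'(y)=\pm1+i$ has argument $\pi/4$ or $3\pi/4$. By
(\ref{derivative}) the imaginary part of $\lambda_0(c,\xi(y))$ is thus strictly
increasing in $y$, and by (\ref{period}) it increases by $2\pi$ over one
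period of $\rho$. So $\gamma_c$ is a Jordan curve in $\{|w|\ge r\}$ which
meets each ray from the origin exactly once. Its equation is
$|w|=\sigma(c,\arg w)$, where $\sigma\ge r$ is continuous in both variables.
The set
\[
	T=\{(c,w): c\in P^N_R,\ |w|\le\sigma(c,\arg w)\}
\]
is a $1$-block of radius $R$, and its wall consists of the points
$(c,\gamma_c(y))$. Now (\ref{miss}) gives (iii). Together with the maximum
principle in the variable $w$, it also gives
$\psi_k(T)\subset P^{N+1}_{300NR}$, and hence (ii).
\end{proof}

We give the group $\Aut\C^m$ the topology of locally uniform convergence of
the maps and of their inverses. This topology comes from a complete metric.

\begin{proposition}
\label{generic}
Let $q\in\{1,2\}$, $m>q$, and let $X\subset\C^m$ be a closed complex
subvariety with $\dim X\le m-q$. For every $\Phi$ in a dense subset of
$\Aut\C^m$ there are $q$-blocks of arbitrarily large radius adapted to
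$\Phi(X)$.
\end{proposition}

\begin{proof}
The set of those $\Phi$ for which $\Phi^{-1}(\di T)\cap X=\emptyset$ for some
$q$-block $T$ of radius at least $j$ is open. By Baire's theorem it suffices
to show that it is dense for each $j\in\N$. For this we prove the following
claim: for any $X$ as in the statement and any $R\ge1$ there are a $q$-block
$T$ of radius $R$ and an automorphism $\psi$, with $\psi^{\pm1}$ as close to
the identity on $P^m_{R/2}$ as desired, such that
$\psi(\di T)\cap X=\emptyset$. Applying the claim to $\Phi(X)$ with large $R$
gives the required approximation $\psi^{-1}\circ\Phi$ of $\Phi$.

For $q=1$ the claim is contained in lemma \ref{wall}. Let $q=2$ and
$S=400(m-2)R$. We first apply lemma \ref{wall} to $X$, with $N=m-1$ and with
the radius $S$ in place of $R$. This gives $\psi_1\in\Aut\C^m$ and a $1$-block
$T_1\subset P^{m-1}_S\times\C$ adapted to $\psi_1^{-1}(X)$. The set
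\[
	X_1=\psi_1^{-1}(X)\cap T_1\cap(D^{m-1}_S\times\C)
\]
is closed and analytic in $D^{m-1}_S\times\C$, and it projects properly to
$D^{m-1}_S$. By Remmert's theorem its projection $Y$ is analytic. As
$\dim Y\le m-2$, it is nowhere dense.

We next apply lemma \ref{wall} to $Y$, with $N=m-2$ and radius $R$. We obtain
$\psi_2\in\Aut\C^{m-1}$ and a $1$-block $T_2\subset\C^{m-1}$ with
$\psi_2(T_2)\subset D^{m-1}_S$ and $\psi_2(\di T_2)\cap Y=\emptyset$. Set
\[
	\psi=\psi_1\circ(\psi_2\times\Id),\qquad
	T=\{(y,v)\in T_2\times\C : (\psi_2(y),v)\in T_1\}.
\]
Since $T_1\supset P^m_S$, the compact set $T$ contains
$T_2\times\{|v|\le S\}$. This and the star-shapedness of $T_1$ and $T_2$ show
that $T$ is a $2$-block of radius $R$. Suppose that $(y,v)\in T$ and
$\psi(y,v)\in X$. Then $(\psi_2(y),v)\in X_1$ and $\psi_2(y)\in Y$, so
$(\psi_2(y),v)\notin\di T_1$ and $y\notin\di T_2$. It follows that
$(y,v)\notin\di T$. The approximation property of $\psi^{\pm1}$ follows from
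lemma \ref{wall} (i).
\end{proof}

\section{Proof of theorem \ref{Tame}}
Let $\pi\colon\C^p\times\C^q\to\C^p$ be the projection. A map $\phi$ is
{\em vertical} if $\pi\circ\phi=\pi$. We need the theorem of Anders\'en and
Lempert \cite{AL} and Forstneri\v c and Rosay \cite{FR} in the version with a
holomorphic parameter, which is due to Kutzschebauch \cite{Kut}.

\begin{theorem}
\label{ALpar}
Let $q\ge2$ and let $K\subset\C^p\times\C^q$ be compact. Let $\phi_t$
$(0\le t\le1)$ be a smooth isotopy of injective, vertical holomorphic maps of
a neighborhood of $K$, with $\phi_0=\Id$. If $\phi_t(K)$ is polynomially
convex for each $t$, then $\phi_1$ is a uniform limit on $K$ of vertical
automorphisms of $\C^{p+q}$.
\end{theorem}

In \cite{Kut} the result is formulated for Runge domains; the passage to
polynomially convex compact sets is the one in \cite[\S 2]{FR}. We also use
a criterion of Rosay and Rudin \cite{RR}, whose short proof we include.

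\begin{lemma}
\label{RRtame}
Let $p,q\ge1$. A sequence of distinct points $(x_j,y_j)\in\C^p\times\C^q$ with
$y_j\to\infty$ is tame.
\end{lemma}

\begin{proof}
Choose linear coordinates on $\C^p$ such that the first coordinate separates
any two points of the sequence with the same $y$. Each value of $y$ occurs
only finitely often. By adding a suitable entire function of $y$ to the first
coordinate, we can thus make the first coordinates $t_j$ distinct and
divergent. Adding entire functions of the first coordinate to the others, we
move the $j$-th point to $(t_j,j,0,\ldots,0)$. One more shear moves it to
$(0,j,0,\ldots,0)$, and we exchange the first two coordinates.
\end{proof}

Let $X$ be as in theorem \ref{Tame}, and take $p=m-2$, $q=2$. In view of
proposition \ref{generic} we may assume, after applying an automorphism close
to the identity, that there are $2$-blocks $T_k$ adapted to $X$ whose radii
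$R_k$ tend to infinity. We pass to a subsequence such that
$T_k\subset D^m_{R_{k+1}}$ for all $k$, and such that $T_1$ contains the
compact set on which we wish to approximate. Put
\begin{equation}
\label{Mk}
	M_k=X\cap T_k,\qquad
	M'_k=\bigl(M_{k+1}\cap\pi^{-1}(P^p_{R_k})\bigr)\bs M_k .
\end{equation}
The compact sets $M_k$ exhaust $X$. Since $T_k$ is adapted to $X$, the set
$M'_k$ is also compact, and it does not meet $T_k$. The next lemma is the
inductive step of the construction.

\begin{lemma}
\label{inductivestep}
Given $k\in\N$, $\e>0$ and $C>0$, there is a vertical automorphism $\Theta$ of
$\C^m$ such that
\begin{itemize}
\item[(i)] $\|\Theta-\Id\|<\e$ on $M_k$, and
\item[(ii)] $\|\Theta\|>C$ on $M'_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $0<\delta<1$ such that $2C\delta<1$ and $\delta|v|\le1$ for all
$(x,u,v)\in T_k$. Let $A_t$ $(0\le t\le1)$ be a smooth path of linear
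automorphisms which first runs through the maps
\[
	(x,u,v)\mapsto(x,u,sv), \qquad s \text{ decreasing from } 1
	\text{ to } \delta,
\]
and then through the maps
\[
	(x,u,v)\mapsto(x,su,\delta v), \qquad s \text{ decreasing from } 1
	\text{ to } \delta.
\]
By definition \ref{block} (b) we have $A_t(T_k)\subset T_k$, so
$A_t(M_k)\cap M'_k=\emptyset$ for all $t$. Let $\phi_t$ equal $A_t$ near $M_k$
and the identity near $M'_k$. By compactness, this is an isotopy of injective
vertical maps on a fixed neighborhood of $K=M_k\cup M'_k$.

We verify that $\phi_t(K)$ is polynomially convex. Take disjoint open
neighborhoods of $M_k$ and $M'_k$. If $D\subset D^p_{R_{k+1}}$ is an open
polydisc slightly larger than $P^p_{R_k}$, then the set
$M_{k+1}\cap\pi^{-1}(D)$ lies in their union. This set is closed and analytic
in $D\times\C^2$, because $T_{k+1}$ is adapted to $X$. It is therefore the
disjoint union of two closed analytic subsets $V$ and $V'$ of $D\times\C^2$,
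whose parts over $P^p_{R_k}$ are $M_k$ and $M'_k$, respectively. Thus
\[
	\phi_t(K)=\bigl(A_t(V)\cup V'\bigr)\cap\pi^{-1}(P^p_{R_k}).
\]
Being compact, this set is the intersection of a closed analytic subset of
$D\times\C^2$ with a closed polydisc in $D\times\C^2$. Such a set is
polynomially convex by Cartan's theorem A and Taylor expansion.

By theorem \ref{ALpar} there is a vertical automorphism $\Theta_0$ which is as
close as we wish to $A_1$ on $M_k$ and to the identity on $M'_k$. Set
$\Theta=A_1^{-1}\circ\Theta_0$. Then (i) holds if the approximation is good
enough. On $M'_k$ we have $\max(|u|,|v|)>R_k\ge1$, since
$P^m_{R_k}\subset T_k$. As $A_1^{-1}$ multiplies $u$ and $v$ by
$1/\delta>2C$, we also get (ii).
\end{proof}

\smallskip
{\em Proof of theorem \ref{Tame}.}
Let $\Phi_1=\Id$, and let $0<\e_1<1/2$ be as small as desired. We construct
vertical automorphisms $\Phi_k=(\pi,G_k)$ and numbers $\e_k>0$ such that the
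following hold for all $k\ge1$:
\begin{itemize}
\item[(i)] $\|\Phi_{k+1}-\Phi_k\|<\e_k$ on $M_k$,
\item[(ii)] $\|G_{k+1}\|>k+1$ on $M'_k$,
\item[(iii)] $\|G_{k+1}(a_j)\|>k+1$ whenever $a_j\in M_{k+1}\bs M_k$,
\item[(iv)] $\e_{k+1}<\e_k/2$, and every holomorphic map $X\to\C^m$ which
differs from $\Phi_{k+1}$ by less than $2\e_{k+1}$ on $M_{k+1}$ is an
embedding near $M_k$.
\end{itemize}

Suppose that $\Phi_k$ and $\e_k$ have been chosen. Since $\Phi_k$ is
continuous and proper, and $\pi$ is bounded on $M'_k$, lemma
\ref{inductivestep} gives a vertical automorphism $\Theta$ such that
$\Phi_k\circ\Theta$ satisfies (i) and (ii). It then satisfies (iii) at the
points $a_j\in M'_k$. The other points $a_j\in M_{k+1}\bs M_k$ are finite in
number, and their projections lie outside $P^p_{R_k}$. Hence there is a
polynomial map $\varphi\colon\C^p\to\C^2$ which is arbitrarily small on
$P^p_{R_k}$ and arbitrarily large at these projections. For a suitable such
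$\varphi$, the automorphism
\[
	\Phi_{k+1}=\Phi_k\circ\Theta+(0,\varphi\circ\pi)
\]
satisfies (i)--(iii).

Condition (iv) holds for all small $\e_{k+1}$, even if $X$ is singular.
Indeed, $M_k$ lies in the interior of a closed polydisc
$Q\subset D^m_{R_{k+1}}$, and $X\cap D^m_{R_{k+1}}\subset M_{k+1}$. By
Cartan's extension theorem and the open mapping theorem, a holomorphic map
which is sufficiently small on $X\cap D^m_{R_{k+1}}$ extends to a holomorphic
map on $D^m_{R_{k+1}}$ which is small on $Q$. Adding such a map to
$\Phi_{k+1}$ gives a map which is biholomorphic on a neighborhood of $M_k$ in
$\C^m$. This completes the induction.

By (i) and (iv) the restrictions $\Phi_k|_X$ converge uniformly on compacts to
a holomorphic map $f=(\pi,g)\colon X\to\C^m$ with $\|f-\Phi_k\|<2\e_k$ on
$M_k$. In particular $f$ approximates the inclusion on $M_1$, and by (iv) it
is an injective immersion. A point of $M_{k+1}\bs M_k$ either satisfies
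$\|\pi\|>R_k$ or belongs to $M'_k$, where $\|g\|>k$ by (ii). So $f$ is proper,
and hence it is an embedding onto a closed subvariety. Finally, (iii) gives
$g(a_j)\to\infty$, and $\{f(a_j)\}$ is tame by lemma \ref{RRtame}. \qed

\smallskip
{\em Proof of theorem \ref{Main}.}
By theorem \ref{Tame} there is a proper holomorphic embedding
$f_1\colon X\hra\C^m$ such that $\{f_1(a_j)\}$ is tame. Let
$\Psi\colon\Omega\to\C^m$ be the biholomorphic map furnished by theorem
\ref{FIKP} for $Y=f_1(X)$ and $c_j=f_1(a_j)$. Since $Y$ is closed in $\Omega$,
the embedding $f=\Psi\circ f_1$ is proper, and it satisfies (\ref{interpol}).
\qed

\begin{remark}
Adapted $1$-blocks exist for hypersurfaces as well. What is missing in problem
\ref{Hyper} is lemma \ref{inductivestep}. When $q=1$, a vertical automorphism
is affine on each fibre. It cannot keep two points of a fibre almost fixed
while sending a third one arbitrarily far away.
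\end{remark}

\section{Immersing Stein manifolds with interpolation}
For immersions the sheets are allowed to cross, so we can replace theorem
\ref{ALpar} by approximation in a coherent sheaf. One vertical variable is
then enough. For the facts on coherent sheaves we refer to \cite{GR}.

\smallskip
{\em Proof of theorem \ref{Immersions}.}
The image $f_0(X)$ is a closed subvariety of dimension $n\le m-1$. After
composing $f_0$ with an automorphism, proposition \ref{generic} gives
$1$-blocks $T_k$ adapted to $f_0(X)$, with radii $R_k\to\infty$ and with
$T_k\subset D^m_{R_{k+1}}$. We may assume that $f_0(K)\subset D^m_{R_1}$.
Write $f_0=(h,g_0)$, where $h\colon X\to\C^{m-1}$, and abbreviate
$P_k=P^{m-1}_{R_k}$ and $D_k=D^{m-1}_{R_k}$. Set
\[
	M_k=f_0^{-1}(T_k),\qquad W_k=M_k\cap h^{-1}(D_k),\qquad
	M'_k=\bigl(M_{k+1}\cap h^{-1}(P_k)\bigr)\bs M_k .
\]
Then $M_k$ and $M'_k$ are compact, $W_k$ is open in $X$, and
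$M_k\subset W_{k+1}$. The map $h\colon W_k\to D_k$ is proper, and it is finite
since $X$ is Stein.

Call a holomorphic function $u$ {\em admissible} if $du$ is locally a
combination, with holomorphic coefficients, of the differentials of the
components of $h$. Locally constant functions and holomorphic functions of $h$
are admissible. The admissible functions on $W_k$ are the global sections of
the kernel $\cF_k$ of the relative differential
\[
	h_*\cO_{W_k}\longrightarrow h_*\Omega^1_{W_k/D_k}.
\]
This map is $\cO_{D_k}$-linear, and both direct images are coherent because
$h$ is finite. So $\cF_k$ is a coherent sheaf on $D_k$.

Let $u_1=0$ and let $0<\e_1<1/2$ be small. We construct admissible functions
$u_k\in\cO(W_{k+1})$ and numbers $\e_k>0$ such that for all $k\ge1$:
\begin{itemize}
\item[(i)] $|u_{k+1}-u_k|<\e_k$ on $M_k$, and $\e_{k+1}<\e_k/2$,
\item[(ii)] $|g_0+u_{k+1}|>k+1$ on $M'_k$ and at the points
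$a_j\in M_{k+1}\bs M_k$,
\item[(iii)] the images of distinct points $a_i,a_j\in M_{k+1}$ under
$(h,g_0+u_{k+1})$ are more than $4\e_{k+1}$ apart.
\end{itemize}

Suppose that $u_k$ and $\e_k$ are given. Let $D$ be an open polydisc slightly
larger than $P_k$. As in the proof of lemma \ref{inductivestep}, the set
$W_{k+2}\cap h^{-1}(D)$ is the disjoint union of an open set $V$, with
$M_k\subset V\subset W_{k+1}$, and an open set $V'\supset M'_k$. The function
equal to $u_k$ on $V$ and to a large constant on $V'$ is a section of
$\cF_{k+2}$ over $D$. By Cartan's theorems A and B it is, near $P_k$, a finite
combination of global sections of $\cF_{k+2}$ with holomorphic coefficients.
Approximating the coefficients by polynomials on $P_k$, we obtain an
admissible function on $W_{k+2}$ which satisfies the estimate in (i), and the
estimate in (ii) on $M'_k$. To get (ii) at the remaining points $a_j$, we add
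$\varphi\circ h$, where the polynomial $\varphi$ is small on $P_k$ and large at
their images under $h$.

If $a_i\ne a_j$ lie in $M_{k+1}$ and $h(a_i)=h(a_j)$, then the stalk of
$\cF_{k+2}$ at this point contains a germ which equals $1$ near $a_i$ and $0$
near $a_j$. By theorem A, some global section takes different values at $a_i$
and $a_j$. Adding small multiples of finitely many such sections, we obtain
$u_{k+1}$ for which $(h,g_0+u_{k+1})$ separates all the points
$a_j\in M_{k+1}$. Then (iii) holds for small $\e_{k+1}$, and the induction is
complete.

The limit $u=\lim u_k$ is holomorphic on $X$, and $du$ vanishes on the kernel
of $dh$ at each point. Hence $f_1=(h,g_0+u)$ is an immersion. By (ii) it is
proper and $(g_0+u)(a_j)\to\infty$, and by (iii) the points $f_1(a_j)$ are
distinct. Lemma \ref{RRtame} shows that $\{f_1(a_j)\}$ is tame. If $f_0$ is
injective on $K$ and $\e_1$ is small enough, then so is $f_1$, because $M_1$
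is a neighborhood of $K$. Composing $f_1$ with the biholomorphic map given by
theorem \ref{FIKP} for the closed subvariety $f_1(X)$ yields the required
immersion $f$. \qed

\begin{thebibliography}{99}

\bibitem{AL}
E.\ Anders\'en and L.\ Lempert,
\emph{On the group of holomorphic automorphisms of $\C^n$},
Invent.\ Math.\ \textbf{110} (1992), 371--388.

\bibitem{Bis}
E.\ Bishop,
\emph{Mappings of partially analytic spaces},
Amer.\ J.\ Math.\ \textbf{83} (1961), 209--242.

\bibitem{EG}
Y.\ Eliashberg and M.\ Gromov,
\emph{Embeddings of Stein manifolds of dimension $n$ into the affine space of
dimension $3n/2+1$},
Ann.\ of Math.\ \textbf{136} (1992), 123--135.

\bibitem{Fs}
O.\ Forster,
\emph{Plongements des vari\'et\'es de Stein},
Comment.\ Math.\ Helv.\ \textbf{45} (1970), 170--184.

\bibitem{FIKP}
F.\ Forstneri\v c, B.\ Ivarsson, F.\ Kutzschebauch and J.\ Prezelj,
\emph{An interpolation theorem for proper holomorphic embeddings},
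Math.\ Ann.\ \textbf{338} (2007), 545--554.
(Numbering as in arXiv:math/0511122.)

\bibitem{FR}
F.\ Forstneri\v c and J.-P.\ Rosay,
\emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$},
Invent.\ Math.\ \textbf{112} (1993), 323--349;
erratum, \textbf{118} (1994), 573--574.

\bibitem{Glob}
J.\ Globevnik,
\emph{Interpolation by proper holomorphic embeddings of the disc into $\C^2$},
Math.\ Res.\ Lett.\ \textbf{9} (2002), 567--577.

\bibitem{GR}
H.\ Grauert and R.\ Remmert,
\emph{Theory of Stein spaces}, Springer, Berlin, 1979.

\bibitem{Kut}
F.\ Kutzschebauch,
\emph{Anders\'en-Lempert-theory with parameters: a representation theoretic
point of view},
J.\ Algebra Appl.\ \textbf{4} (2005), 325--340.

\bibitem{KLW}
F.\ Kutzschebauch, E.\ L\o w and E.\ F.\ Wold,
\emph{Embedding some Riemann surfaces into $\C^2$ with interpolation},
Math.\ Z.\ \textbf{262} (2009), 603--611.

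\bibitem{Pr}
J.\ Prezelj,
\emph{Interpolation of embeddings of Stein manifolds on discrete sets},
Math.\ Ann.\ \textbf{326} (2003), 275--296.

\bibitem{RR}
J.-P.\ Rosay and W.\ Rudin,
\emph{Holomorphic maps from $\C^n$ to $\C^n$},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{310} (1988), 47--86.

\bibitem{Sch}
J.\ Sch\"urmann,
\emph{Embeddings of Stein spaces into affine spaces of minimal dimension},
Math.\ Ann.\ \textbf{307} (1997), 381--399.

\end{thebibliography}

\end{document}
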